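\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Extreme lattice point errors]{Extreme values of the lattice point error for five-dimensional Heisenberg balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lattice point error for the Cygan--Kor\'anyi ball of radius $x$ in the five-dimensional Heisenberg group is as large as $x^3\exp\big((2\sqrt2+o(1))\sqrt{\log x}/\log\log x\big)$ somewhere in every large dyadic interval, and that both signs occur with the constant $\sqrt6$. Hence the factor $x^\varepsilon$ in Gath's conjectured bound $O(x^{3+\varepsilon})$ cannot be replaced by any power of $\log x$. The proof also covers short intervals and all Heisenberg norms of exponent at least $4$.
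\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counting integral points in large balls of the Heisenberg group is a non-commutative counterpart of the Gauss circle problem (see e.g.\ \cite{CT22,GNT15,Ga17,Ga19,Ga20,MY26}). The $q$-th Heisenberg group has underlying space $\R^{2q}\times\R$ and carries the homogeneous norms
\[
 N_{\alpha,A}(z,t)=\big(|z|^\alpha+A|t|^{\alpha/2}\big)^{1/\alpha},\qquad \alpha,A>0.
\]
The canonical one is the Cygan--Kor\'anyi norm $N_{4,1}$. The problem is to find the size of
\[
 E_{q,\alpha,A}(x)=\#\{(z,t)\in\Z^{2q}\times\Z: N_{\alpha,A}(z,t)\le x\}-\vol\{N_{\alpha,A}\le 1\}\,x^{2q+2},
\]
and above all of $E_q=E_{q,4,1}$.

Garg, Nevo and Taylor \cite{GNT15} introduced the problem. They proved that $E_1(x)\ll x^2\log x$, that $E_2(x)\ll x^4(\log x)^{2/3}$, and that $E_q(x)\ll x^{2q}$ for $q\geq3$, and they noted the lack of a meaningful $\Omega$-result. Gath \cite{Ga17} showed that $E_1(x)/x^2$ is unbounded in both directions. For $q\ge3$ he obtained \cite{Ga19} the bound $E_q(x)\ll x^{2q-2/3}$, an asymptotic formula for the mean square, and
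\begin{equation}\label{eq:gath}
 E_q(x)=\Omega\big(x^{2q-1}(\log x)^{1/4}(\log\log x)^{1/8}\big).
\end{equation}
He conjectured that $2q-1$ is the true exponent for every $q\geq 2$. The case $q=2$ is excluded from the theorems of \cite{Ga19}, where it is described as requiring a different treatment, and we know of no $\Omega$-result for it in the literature.

In this paper we treat that remaining dimension. The oscillations turn out to be of a much larger order than \eqref{eq:gath} suggests.

\begin{theorem}\label{thm1}
As $X\to\infty$ we have
\[
 \sup_{X\le x\le 2X}|E_2(x)|\ge X^3\exp\Big((2\sqrt2+o(1))\frac{\sqrt{\log X}}{\log\log X}\Big),
\]
and, for each choice of sign,
\[
 \sup_{X\le x\le 2X}\pm E_2(x)\ge X^3\exp\Big((\sqrt6+o(1))\frac{\sqrt{\log X}}{\log\log X}\Big).
\]
\end{theorem}

The natural variable is the square of the radius. Theorem \ref{thm1} follows from the next result on taking $\alpha=4$, $A=1$ and $\theta=1$, and replacing $X$ by $X^2$.

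\begin{theorem}\label{thm2}
Fix $\alpha\ge4$ and $A>0$. Put $\rho=2/\alpha$ and $\Delta(u)=E_{2,\alpha,A}(\sqrt u)$. As $X\to\infty$ the following hold.
\begin{enumerate}
\item[(i)] For each fixed $0<\theta\le1$,
\[
 \sup_{X\le u\le X+X^\theta}|\Delta(u)|\ge X^{2-\rho}\exp\Big(\Big(\frac{\theta^\rho}{\rho}+o(1)\Big)\frac{(\log X)^\rho}{\log\log X}\Big).
\]
\item[(ii)] For each choice of sign,
\[
 \sup_{X\le u\le 2X}\pm\Delta(u)\ge X^{2-\rho}\exp\Big(\Big(\frac{(1-\rho/2)^\rho}{\rho}+o(1)\Big)\frac{(\log X)^\rho}{\log\log X}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} proves the lower bound half of Gath's conjecture for $q=2$, and shows that $E_2(x)\ll x^3(\log x)^C$ is false for every $C$. We prove no upper bound.
\end{remark}

\begin{remark}
By Gronwall's theorem \cite{Gr13}, the exponential factor in Theorem \ref{thm2}(i) is the maximal order of $\sum_{d\mid n}d^{\rho-1}$ for $n\le X^\theta$. Our lower bound is such a divisor sum for an auxiliary modulus, so no other choice of that modulus would improve the constant in (i).
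\end{remark}

\begin{remark}
We average the error term over an arithmetic progression whose modulus has many prime factors. This idea is due to Erd\H{o}s and Shapiro \cite{ES51}. P\'etermann \cite{Pe88} developed it for sums of the type $\sum_n n^{a}\psi(x/n)$, where $\psi$ is the sawtooth function, and Adhikari and P\'etermann \cite{AP91} applied it to ellipsoids. Oscillations of the shape $\exp(c\sqrt{\log x}/\log\log x)$ were found for lattice points under a parabola by Chamizo and Pastor \cite{CP19}. The progression plays the part of a resonator, in the sense of Soundararajan \cite{So08}.

The difficulty here is that the progression is very sparse, while the known pointwise bounds exceed the oscillation we seek by a power of $X$. We deal with this by discarding frequencies before we average. A kernel with compactly supported Fourier transform removes the rounding errors in the central variable $t$. In (i), a second kernel removes the large moduli, which allows a progression with only $X^{\eta}$ terms.
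\end{remark}

In \S\ref{sec:prelim} we fix notation and prove three lemmas. In \S\ref{sec:method} we deduce Theorem \ref{thm2} from three propositions. The first is a formula for the smoothed error term, proved in \S\ref{sec:smooth}. The other two concern the diagonal and off-diagonal parts of its average, and are proved in \S\ref{sec:diag} and \S\ref{sec:off}. In \S\ref{sec:remarks} we discuss what remains open.

\section{Notation and preliminary results}\label{sec:prelim}

We write $e(x)=e^{2\pi i x}$, $\psi(x)=x-\lfloor x\rfloor-\frac12$ and $x_+=\max(x,0)$. The distance from $x$ to $\Z$ is $\|x\|$, the divisor function is $\tau$, and $\widehat f(\xi)=\int_\R f(h)e(-h\xi)\dd h$. Implied constants may depend on $\alpha$, $A$, $\theta$, on the parameter $\eta$ of \S\ref{sec:method}, and on $\varepsilon$, which denotes an arbitrarily small positive number. Set
\[
 \beta=\frac\alpha2\ge2,\qquad \rho=\frac1\beta\le\frac12,\qquad a=A^{-\rho},\qquad \gamma=\frac{2\Gamma(1+\rho)}{(2\pi)^{1+\rho}},
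\]
and put $\Delta(u)=0$ for $u<0$. Trivially $\Delta(u)\ll(1+|u|)^3$.

For $m\ge0$ let $\phi(u,m)=(u^\beta-m^\beta)^\rho$ if $u\ge m$, and $\phi(u,m)=0$ if $u<m$. For $u>m$ we have $\partial_u\phi=(1-(m/u)^\beta)^{\rho-1}$, and therefore
\begin{equation}\label{eq:phi}
 \phi\ll u^{1-\rho}(u-m)^\rho,\qquad 1\le\partial_u\phi\ll\Big(\frac{u}{u-m}\Big)^{1-\rho},\qquad |\partial_u^2\phi|\ll\frac{\partial_u\phi}{u-m}.
\end{equation}

Let $c(n)=1$ if $4\nmid n$ and $c(n)=-3$ if $4\mid n$. This function is multiplicative and $\sum_{j\ge0}c(2^j)4^{-j}=1$. So for every odd $M\geq 1$,
\begin{equation}\label{eq:csum}
 \sum_{(n,M)=1}\frac{c(n)}{n^2}=\prod_{p\nmid 2M}\Big(1-\frac1{p^2}\Big)^{-1}\in\Big[1,\frac{\pi^2}8\Big],
\end{equation}
and the sum equals $\pi^2/8$ when $M=1$. Jacobi's four-square theorem \cite[Theorem 386]{HW08} states that $r_4(m)=8\sum_{d\mid m,\,4\nmid d}d$ for $m\ge1$. Equivalently,
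\begin{equation}\label{eq:jacobi}
 r_4(m)=8\sum_{dn=m}c(n)\,d.
\end{equation}
Finally, put
\[
 I=\int_0^1w\,\phi(1,w)\dd w,\qquad D(v)=\sum_{d\ge1}d\,\phi(v,d)-Iv_+^3,
\]
so that $D(v)\ll v_+^3$.

\begin{lemma}\label{lem:slice}
For all real $u$ we have $\Delta(u)=16aB(u)+2au_+-2\Psi(u)$, where
\[
 B(u)=\sum_{n\ge1}c(n)\,n\,D\Big(\frac un\Big),\qquad \Psi(u)=\sum_{0\le m\le u}r_4(m)\,\psi\big(a\phi(u,m)\big).
\]
\end{lemma}

\begin{proof}
We may assume $u\geq0$. A point with $|z|^2=m$ lies in the ball of radius $\sqrt u$ exactly when $m\le u$ and $|t|\le a\phi(u,m)$. Since $2\lfloor w\rfloor+1=2w-2\psi(w)$, the number of lattice points is
\[
 2au+2a\sum_{m\ge1}r_4(m)\phi(u,m)-2\Psi(u).
\]
The volume is $\int_0^u\pi^2m\cdot2a\phi(u,m)\dd m=2a\pi^2Iu^3$. Now apply \eqref{eq:jacobi}, the identity $\phi(u,dn)=n\phi(u/n,d)$, and \eqref{eq:csum} with $M=1$.
\end{proof}

The next lemma is a form of Euler summation with a singular endpoint. Define the bounded periodic function
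\[
 g(v)=\sum_{k\ge1}\frac{\sin(2\pi kv-\pi\rho/2)}{k^{1+\rho}}.
\]

\begin{lemma}\label{lem:edge}
Let $F\in C^2[0,1]$ with $F(0)=0$, and put $C_F=\sup|F'|+\int_0^1|F''|$. Then for $v\ge1$,
\[
 \sum_{1\le n\le v}F\Big(\frac nv\Big)\Big(1-\frac nv\Big)^\rho=v\int_0^1F(w)(1-w)^\rho\dd w+\gamma F(1)v^{-\rho}g(v)+O\Big(\frac{C_F}{v}\Big).
\]
\end{lemma}

\begin{proof}
The function $f(t)=F(t/v)(1-t/v)^\rho$ is absolutely continuous on $[0,v]$ and vanishes at both ends. Hence the sum equals $\int_0^vf+\int_0^v\psi f'$. Write
\[
 f'(t)=v^{-1}G(t/v)-\rho F(1)v^{-\rho}(v-t)^{\rho-1},
\]
where
\[
 G(w)=F'(w)(1-w)^\rho+\rho\,\big(F(1)-F(w)\big)(1-w)^{\rho-1}.
\]
We have $G\ll C_F$ and $G'(w)\ll|F''(w)|+C_F(1-w)^{\rho-1}$. As $\psi$ has a bounded primitive, integration by parts shows that the term involving $G$ contributes $O(C_F/v)$. The other term contributes
\[
 -\rho F(1)v^{-\rho}\int_0^v\psi(v-s)s^{\rho-1}\dd s.
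\]
Extending this integral to infinity changes it by $O(v^{\rho-1})$, which again costs $O(C_F/v)$. Now insert the boundedly convergent series $-\psi(t)=\sum_{k\ge1}\sin(2\pi kt)/(\pi k)$. We may integrate termwise, because the range $s>S$ contributes $O(k^{-2}S^{\rho-1})$ to the $k$-th term. The formula
\[
 \int_0^\infty s^{\rho-1}e(-ks)\dd s=\Gamma(\rho)(2\pi k)^{-\rho}e^{-i\pi\rho/2}
\]
then gives $-\rho\int_0^\infty\psi(v-s)s^{\rho-1}\dd s=\gamma g(v)$.
\end{proof}

Fix an even Schwartz function $\kappa\ge0$ with $\int\kappa=1$ and with $\widehat\kappa$ supported in $[-a/2,a/2]$. For example, take $\kappa=\widehat f^{\,2}$, where $f$ is real, even, smooth, supported in $[-a/4,a/4]$, and $\int f^2=1$. Put $\kappa_H(h)=H^{-1}\kappa(h/H)$.

\begin{lemma}\label{lem:saw}
For $X\le R\le2X$ and $1\le H\le X^{1/4}$ we have $(\kappa_H*\Psi)(R)\ll HX^{1+\varepsilon}$.
\end{lemma}

\begin{proof}
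We have $(\kappa_H*\Psi)(R)=\sum_{m\ge0}r_4(m)K_m$, where
\[
 K_m=\int_m^\infty\kappa_H(u-R)\,\psi\big(a\phi(u,m)\big)\dd u,
\]
and $r_4(m)\ll (m+1)^{1+\varepsilon}$ by \eqref{eq:jacobi}. Put $T=HX^\varepsilon$. By the rapid decay of $\kappa$, the terms with $m>R+2T$ contribute $O(1)$. The terms with $|m-R|\le2T$ contribute $O(TX^{1+\varepsilon})$ trivially.

Suppose now that $\delta=R-m>2T$. With an error $O(X^{-10})$ we may restrict the integral to $|u-R|\le T$, where $u-m\ge\delta/2$. Put
\[
 \lambda=\partial_u\phi(R,m)\ge1,\qquad h(u)=\frac{\phi(u,m)-\phi(R,m)}{\lambda}.
\]
By \eqref{eq:phi}, in this range $h'(u)=\exp(O(T/\delta))$ and $h(u)=u-R+O(T^2/\delta)$. Thus
\[
 \kappa_H(u-R)=\kappa_H(h(u))h'(u)+O\Big(\frac{T^2}{H^2\delta}\Big).
\]
We take $h$ as the variable of integration. Its range contains an interval $[-c_0T,c_0T]$ with $c_0\gg1$, so we may extend it to $\R$ with an error $O(X^{-10})$. This gives
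\[
 K_m=\int_\R\kappa_H(h)\,\psi\big(a\phi(R,m)+a\lambda h\big)\dd h+O\Big(\frac{HX^{3\varepsilon}}{\delta}\Big).
\]
The last integral vanishes. Indeed, the Fourier series of $\psi$ has no constant term, and $\widehat\kappa(Hka\lambda)=0$ for every integer $k\ne0$. Summing over $m$ and renaming $\varepsilon$ completes the proof.
\end{proof}

\section{Averaging over a resonant progression}\label{sec:method}

\begin{proof}[Proof of Theorem \ref{thm2}]
We treat the two parts together. In case (ii) put $\theta=1-\rho/2$. Fix $0<\eta<\theta/8$, let $X$ be large, and set
\[
 y=(\theta-\eta)\log X,\qquad L=\prod_{2<p\le y}p,\qquad \mathcal P=\sum_{\ell\mid L}\ell^{\rho-1}=\prod_{2<p\le y}(1+p^{\rho-1}).
\]
The prime number theorem gives $L=X^{\theta-\eta+o(1)}$, $\tau(L)=X^{o(1)}$ and
\begin{equation}\label{eq:P}
 \log\mathcal P=(1+o(1))\frac{y^\rho}{\rho\log y}=\Big(\frac{(\theta-\eta)^\rho}{\rho}+o(1)\Big)\frac{(\log X)^\rho}{\log\log X}.
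\end{equation}
We choose a length $Y$, a cut-off $Q$ and a kernel $\omega$ as follows:
\[
\begin{array}{llll}
 \text{case (i):} & Y=X^\theta, & Q=X^\eta, & \omega=\kappa-\kappa_H\ \text{ with }H=X^{\eta/4};\\[2pt]
 \text{case (ii):} & Y=X, & Q=X^{1/2}, & \omega=\kappa.
\end{array}
\]
In both cases $12Q<L\le X$.

Fix a smooth function $W:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $U=1-W$. For $X/2\le u\le3X$ define
\[
 b_n(u)=c(n)W\Big(\frac nQ\Big)n^{\rho-1}+b_n^*(u),
\]
where $b_n^*=0$ in case (i), and in case (ii)
\[
 b_n^*(u)=\frac{n^{1+\rho}}{u}\Big(U\Big(\frac u{nQ}\Big)-\mathbf 1_{4\mid n}\,U\Big(\frac{4u}{nQ}\Big)\Big).
\]
In both cases $b_n=0$ for $n>12Q$. Since $b_n^*\ll n^{\rho-1}(n/Q)^2$, we have for all $n\ge1$
\begin{equation}\label{eq:b}
 |b_n(u)|+X|b_n'(u)|\ll n^{\rho-1},\qquad b_n(u)-c(n)n^{\rho-1}\ll n^{\rho-1}\Big(\frac nQ\Big)^{1/2}.
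\end{equation}
Consider the absolutely convergent sum
\begin{equation}\label{eq:S}
 S(R)=\sum_{n\ge1}\sum_{k\ge1}\frac{b_n(R)}{k^{1+\rho}}\,\widehat\omega\Big(\frac kn\Big)\sin\Big(\frac{2\pi kR}{n}-\frac{\pi\rho}2\Big).
\end{equation}

For $s\in\{0,\frac12\}$ let $\mathcal A_s$ be the set of numbers $R=(j+s)L$, with $j\in\Z$, that lie in $[X+Y/4,X+3Y/4]$. Its cardinality is $J\asymp Y/L$. Thus $J=X^{\eta+o(1)}$ in case (i) and $J=X^{\rho/2+\eta+o(1)}$ in case (ii). In either case
\begin{equation}\label{eq:QJ}
 Q^\rho/J\le X^{-\eta/2+o(1)}.
\end{equation}
Write
\[
 \frac1J\sum_{R\in\mathcal A_s}S(R)=\mathcal M_s+\mathcal R_s.
\]
Here the diagonal part $\mathcal M_s$ comes from the pairs $(n,k)$ in \eqref{eq:S} with $n\mid kL$, and the off-diagonal part $\mathcal R_s$ comes from all other pairs. We need three propositions, whose proofs occupy the next three sections.

\begin{proposition}\label{prop:smooth}
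Uniformly for $X\le R\le2X$,
\[
 (\omega*\Delta)(R)=16a\beta^\rho\gamma\,R^{2-\rho}\big(S(R)+O(1)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:diag}
For large $X$ we have $-\mathcal M_0\gg\mathcal P$ and $\mathcal M_{1/2}\gg\mathcal P$, both quantities being positive.
\end{proposition}

\begin{proposition}\label{prop:off}
For $s\in\{0,\frac12\}$ we have $\mathcal R_s\ll X^\varepsilon Q^\rho/J$.
\end{proposition}

By these propositions and \eqref{eq:QJ}, for each choice of sign there is a point $R\in[X+Y/4,X+3Y/4]$ with
\[
 \pm\int_\R\omega(R-u)\Delta(u)\dd u\gg X^{2-\rho}\mathcal P.
\]
The range $|u-R|\ge Y/4$ contributes $O(1)$. This follows from the rapid decay of $\kappa$ and the trivial bound for $\Delta$, together with $Y/H\ge X^\eta$ in case (i). So we may restrict the integral to $[X,X+Y]$.

In case (i) we have $\int|\omega|\le2$, and hence
\[
 \sup_{X\le u\le X+X^\theta}|\Delta(u)|\gg X^{2-\rho}\mathcal P.
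\]
In case (ii) we have $\omega\ge0$ and $\int\omega=1$, and hence
\[
 \sup_{X\le u\le2X}\pm\Delta(u)\gg X^{2-\rho}\mathcal P.
\]
Since $\eta$ may be taken arbitrarily small, the theorem follows from \eqref{eq:P}.
\end{proof}

\section{Evaluation of the smoothed error term}\label{sec:smooth}

In this section we prove Proposition \ref{prop:smooth}. As $\rho\le\frac12$, errors of size $O(X^{3/2})$ are acceptable. Lemmas \ref{lem:slice} and \ref{lem:saw} give
\begin{equation}\label{eq:red}
 (\omega*\Delta)(R)=16a\,(\omega*B)(R)+O(X^{3/2}).
\end{equation}
Split $B=B_1+B_2$, where
\[
 B_1(u)=\sum_nc(n)W\Big(\frac nQ\Big)nD\Big(\frac un\Big),\qquad B_2(u)=\sum_nc(n)U\Big(\frac nQ\Big)nD\Big(\frac un\Big).
\]
Both are $O(u_+^3)$. So in their convolutions with $\omega$ we may restrict to $|u-R|\le X^{1/3}$ with an error $O(1)$.

We shall use the function
\[
 V(w)=\Big(\frac{1-w^\beta}{1-w}\Big)^\rho.
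\]
It belongs to $C^2[0,1]$ because $\beta\ge2$, and $V(1)=\beta^\rho$. For $0\le m\le u$,
\begin{equation}\label{eq:V}
 \phi(u,m)=u\,V\Big(\frac mu\Big)\Big(1-\frac mu\Big)^\rho.
\end{equation}

\subsection{Small moduli}
Lemma \ref{lem:edge} with $F(w)=wV(w)$ gives
\[
 D(v)=\beta^\rho\gamma\,v^{2-\rho}g(v)+O(v)\qquad(v\ge1).
\]
Since $Q\le X^{1/2}$, it follows that for $X/2\le u\le3X$,
\begin{equation}\label{eq:B1}
 B_1(u)=\beta^\rho\gamma\,u^{2-\rho}\sum_nc(n)W\Big(\frac nQ\Big)n^{\rho-1}g\Big(\frac un\Big)+O(X^{3/2}).
\end{equation}

\subsection{Large moduli in case (i)}
Here we show that $\omega*B_2$ is negligible. From the definition of $D$,
\[
 B_2(u)=\sum_{m\ge1}\mu_m\phi(u,m)-\mu\,u_+^3,
\]
where
\[
 \mu_m=m\sum_{n\mid m}\frac{c(n)}nU\Big(\frac nQ\Big)\ll\frac{m\tau(m)}Q,\qquad \mu=I\sum_n\frac{c(n)}{n^2}U\Big(\frac nQ\Big)\ll\frac1Q.
\]
For $|h|\le X^{1/3}$ write $\nabla_hf=f(R+h)+f(R-h)-2f(R)$ and $h_1=1+|h|$. We bound $\nabla_h\phi(\cdot,m)$ by \eqref{eq:phi}. It vanishes if $m>R+2h_1$. It is $O(X^{1-\rho}h_1^\rho)$ if $|m-R|\le2h_1$. It is $O(h^2X^{1-\rho}(R-m)^{\rho-2})$ if $m<R-2h_1$. Also $\nabla_h(u^3)=6Rh^2$. Summing over $m$, we obtain
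\[
 \nabla_hB_2\ll h_1^2X^{2-\rho+\varepsilon}Q^{-1}.
\]
The kernel $\omega$ is even, with $\int\omega=0$ and $\int|\omega(h)|h_1^2\dd h\ll H^2$. Therefore
\begin{equation}\label{eq:B2i}
 (\omega*B_2)(R)=\frac12\int_\R\omega(h)\,\nabla_hB_2\dd h\ll H^2X^{2-\rho+\varepsilon}Q^{-1}\ll X^{2-\rho},
\end{equation}
because $H^2/Q=X^{-\eta/2}$.

\subsection{Large moduli in case (ii)}
Now $Q=X^{1/2}$, and we sum over $n$ first. For $X/2\le u\le3X$ we have
\begin{equation}\label{eq:switch}
 B_2(u)=\sum_{d<u/Q}d\,\big(\Sigma_1(d)-4\Sigma_4(d)\big)-\mu u^3,\qquad \Sigma_\nu(d)=\sum_{n\ge1}U\Big(\frac{\nu n}Q\Big)\phi(u,\nu dn),
\end{equation}
with $\mu$ as above.

Let $f(t)=U(t/Q)t^{-2}$. Then $\int_0^\infty|f''|\ll Q^{-3}$, so Euler summation gives
\[
 \sum_{n\geq1}f(\nu n)=\frac1\nu\int_0^\infty f+O(Q^{-3})\qquad(\nu=1,4).
\]
The two integrals cancel in $\mu=I\big(\sum_nf(n)-4\sum_nf(4n)\big)$. Hence $\mu u^3\ll X^{3/2}$.

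For $d<u/Q$ put $\lambda=u/(dQ)>1$ and $F(w)=U(\lambda w)V(w)$. Then $F(0)=0$ and $C_F\ll\lambda$. By \eqref{eq:V} and Lemma \ref{lem:edge} with $v=u/(\nu d)\ge Q/4$,
\[
 \Sigma_\nu(d)=\frac{u^2}{\nu d}\int_0^1F(w)(1-w)^\rho\dd w+\beta^\rho\gamma\,u^{1-\rho}(\nu d)^\rho\,U\Big(\frac u{dQ}\Big)g\Big(\frac u{\nu d}\Big)+O\Big(\frac XQ\Big).
\]
The function $F$ does not depend on $\nu$, so the integrals cancel in $\Sigma_1(d)-4\Sigma_4(d)$. The error terms contribute $O(X^3/Q^3)=O(X^{3/2})$ to \eqref{eq:switch}. Writing $n=\nu d$ in the remaining terms, we arrive at
\begin{equation}\label{eq:B2ii}
 B_2(u)=\beta^\rho\gamma\,u^{2-\rho}\sum_nb_n^*(u)\,g\Big(\frac un\Big)+O(X^{3/2}).
\end{equation}

\subsection{Completion of the proof}
Combine \eqref{eq:B1} with \eqref{eq:B2i} in case (i), and with \eqref{eq:B2ii} in case (ii). In both cases we get
\[
 (\omega*B)(R)=\beta^\rho\gamma\sum_{n\le12Q}\int_{|h|\le X^{1/3}}\omega(h)(R+h)^{2-\rho}b_n(R+h)\,g\Big(\frac{R+h}n\Big)\dd h+O(X^{2-\rho}).
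\]
By \eqref{eq:b}, replacing $(R+h)^{2-\rho}b_n(R+h)$ by $R^{2-\rho}b_n(R)$ costs $O(X^{4/3-\rho}Q^\rho)=O(X^{4/3})$. We may then extend the integrals to $\R$ with a total error $O(1)$. Since $\omega$ is real and even,
\[
 \int_\R\omega(h)\,g\Big(\frac{R+h}n\Big)\dd h=\sum_{k\ge1}\frac{\widehat\omega(k/n)}{k^{1+\rho}}\sin\Big(\frac{2\pi kR}n-\frac{\pi\rho}2\Big).
\]
Together with \eqref{eq:red}, this proves Proposition \ref{prop:smooth}.\qed

\section{Estimation of diagonal terms}\label{sec:diag}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
Every $n\ge1$ can be written uniquely as $n=\ell m$ with $\ell\mid L$ and $(m,L/\ell)=1$, namely with $\ell=(n,L)$. The condition $n\mid kL$ is then equivalent to $k=mr$ for some $r\ge1$. In that case $k/n=r/\ell$, and for $R=(j+s)L$ we have
\[
 \frac{kR}n=(j+s)\,r\,\frac L\ell\equiv sr\pmod 1,
\]
because $L/\ell$ is odd. So the sine in \eqref{eq:S} equals $-\sigma^r\sin(\pi\rho/2)$, where $\sigma=1$ if $s=0$ and $\sigma=-1$ if $s=\frac12$.

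By \eqref{eq:b} and $|\widehat\omega|\le2$, replacing $b_n(R)$ by $c(n)n^{\rho-1}$ for all $n\ge1$ changes $\mathcal M_s$ by
\[
 \ll Q^{-1/2}\sum_{\ell\mid L}\sum_{m,r\ge1}\frac{(\ell m)^{\rho-1/2}}{(mr)^{1+\rho}}\ll\tau(L)Q^{-1/2}=o(1).
\]
As $\ell$ is odd, $c(\ell m)=c(m)$. Hence
\begin{equation}\label{eq:M}
 \mathcal M_s=-\sin\Big(\frac{\pi\rho}2\Big)\sum_{\ell\mid L}w(\ell)\,\ell^{\rho-1}\sum_{r\ge1}\frac{\sigma^r}{r^{1+\rho}}\,\widehat\omega\Big(\frac r\ell\Big)+o(1),
\end{equation}
where $w(\ell)=\sum_{(m,L/\ell)=1}c(m)m^{-2}$. By \eqref{eq:csum}, $1\le w(\ell)\le\pi^2/8$.

In case (i) we have $\widehat\omega(\xi)=\widehat\kappa(\xi)-\widehat\kappa(H\xi)$. The term $\widehat\kappa(Hr/\ell)$ vanishes unless $\ell\gg H$, so it contributes $O(\tau(L)H^{\rho-1})=o(1)$ to \eqref{eq:M}. Thus in both cases we may replace $\widehat\omega$ by $\widehat\kappa$.

Since $\widehat\kappa(\xi)=1+O(\min(1,|\xi|))$, we have
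\[
 \sum_{r\ge1}\frac{\sigma^r}{r^{1+\rho}}\,\widehat\kappa\Big(\frac r\ell\Big)=Z_\sigma+O(\ell^{-\rho}),
\]
where
\[
 Z_1=\zeta(1+\rho)>0,\qquad Z_{-1}=-(1-2^{-\rho})\zeta(1+\rho)<0.
\]
By Mertens' theorem, the errors contribute $\ll\sum_{\ell\mid L}\ell^{-1}\ll\log y$. Therefore
\[
 \mathcal M_s=-Z_\sigma\sin\Big(\frac{\pi\rho}2\Big)\sum_{\ell\mid L}w(\ell)\,\ell^{\rho-1}+O(\log y).
\]
The last sum is at least $\mathcal P$, and $\log y=o(\mathcal P)$ by \eqref{eq:P}. The proposition follows.
\end{proof}

\section{Estimation of off-diagonal terms}\label{sec:off}

\begin{proof}[Proof of Proposition \ref{prop:off}]
Let $n\le12Q$ and $n\nmid kL$. Choose $r\equiv kL\pmod n$ with $0<|r|\le n/2$, so that $\|kL/n\|=|r|/n$. The set $\mathcal A_s$ is an arithmetic progression with difference $L$. By \eqref{eq:b}, both the supremum and the total variation of $b_n$ on $[X,2X]$ are $O(n^{\rho-1})$. Partial summation and the bound for a geometric series give
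\[
 \sum_{R\in\mathcal A_s}b_n(R)\,e\Big(\frac{kR}n\Big)\ll\frac{n^{\rho-1}}{\|kL/n\|}=\frac{n^\rho}{|r|}\ll\frac{Q^\rho}{|r|}.
\]
We group the moduli $n$ according to the value of $r$. Each such $n$ divides $kL-r$, which is a positive integer because $|r|\le6Q<L$. Hence
\[
 \mathcal R_s\ll\frac{Q^\rho}J\sum_{k\ge1}\frac1{k^{1+\rho}}\sum_{0<|r|\le6Q}\frac{\tau(kL-r)}{|r|}.
\]
Finally $\tau(kL-r)\ll(kX)^{\varepsilon/2}$, and we may assume $\varepsilon<\rho$. The sum over $k$ then converges, and $\mathcal R_s\ll X^\varepsilon Q^\rho/J$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In the Gauss circle problem, the known extreme values come from aligning the irrational frequencies $\sqrt m$. This gains a power of the logarithm; see Soundararajan \cite{So03} and the conjecturally sharp results of Lamzouri \cite{La26}. Gath's bound \eqref{eq:gath} has the same shape.

The frequencies used here are the rational numbers $r/\ell$, and a single congruence modulo $L$ aligns them for all $\ell\mid L$ at once. Their amplitudes are of size $\ell^{\rho-1}$, which is $\ell^{-1/2}$ for the Cygan--Kor\'anyi norm. For $q\ge3$ the singular series of $r_{2q}$ leads instead to amplitudes $\ell^{3/2-q}$, and these have a convergent sum. This is why our argument gives no such gain in higher dimensions.

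The constants in the two parts of Theorem \ref{thm2} differ for the following reason. To fix the sign we need a nonnegative kernel, and such a kernel cannot remove the lowest frequencies. We must then keep the moduli up to $X^{1/2}$, and Proposition \ref{prop:off} requires a progression with more than $X^{\rho/2}$ terms. We do not know whether each sign attains the constant $2\sqrt2$ in Theorem \ref{thm1}, nor whether that constant describes the true maximal order. An upper bound of this strength would contain Gath's conjecture for $q=2$, which remains open.

\end{document}
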